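# A short proof of the Fornæss–Sibony unique ergodicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornæss and Sibony proved that a compact $C^1$ lamination in $\mathbb P^2$ carries a unique laminated positive harmonic current $T$ of mass one, and that $\int T\wedge T=0$ when there is no compact leaf. We derive this from one pointwise estimate: in that case the standard smoothing of $T$, restricted to the leaves, tends uniformly to zero. The proof needs no count of intersection points, no geometric intersection of currents and no theory of tangent currents.

## 1. The theorem and its earlier proofs

The terms below are defined in Section 2.

**Theorem.** *Let $X\subset\mathbb P^2$ be a nonempty compact set with a $C^1$, or more generally Lipschitz, lamination by Riemann surfaces.*

*(a) $X$ carries exactly one laminated positive harmonic current $T$ of mass one. It is also the only directed one, and it is extremal in the cone of all positive harmonic currents.*

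*(b) If $X$ has no compact leaf, then $\int T\wedge T=0$, the current $T$ is not closed, and its class is extremal in the cone of classes of positive harmonic currents.*

*(c) Let $\phi:\mathbb D\to L$ be a universal covering of a leaf. The currents $\phi_*(\log^+(r/|\zeta|))$, normalized to mass one, converge to $T$ as $r\to1$, uniformly in $L$ and $\phi$.*

This contains the main theorem of Fornæss and Sibony [FS, Theorem 1.2] and their Corollary 5.4. (Numbering refers to the arXiv version of February 2004.) The hypothesis in (b) is implicit there and is necessary, since a line has self-intersection one.

**Previous work.** Existence goes back to Garnett [G]. I know of two methods that prove uniqueness and the vanishing of $\int T\wedge T$ in this generality.

1. Fornæss and Sibony move $X$ by a special family of automorphisms. They bound the number of intersections of a plaque with a moved plaque by propagating estimates along leaves to a distinguished flow box. They then define a geometric intersection of currents and compare it with $\int T\wedge T$ by a double regularization. Closed currents are excluded by the theorem of Hurder and Mitsumatsu [HM]. See [FS2, Theorem 27] for the Lipschitz case and [PG] for other homogeneous surfaces.

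2. Dinh, Nguyên and Sibony [DNS] treat Lipschitz laminations, and foliations with hyperbolic singularities, in every compact Kähler surface. They construct tangent currents to $T\otimes T$ along the diagonal, prove a mass formula for them, and show that they vanish. Kaufmann [K] had used tangent currents for closed $T$.

For minimal sets of transversely conformal foliations with no invariant transverse measure, Deroin and Kleptsyn [DK] prove uniqueness using Brownian motion and Lyapunov exponents.

**What is new.** The new step is Lemma 1, a pointwise bound on the smoothed current. Its short proof replaces the intersection count and the geometric intersection theory in the first method, and the tangent currents and mass formula in the second. The absence of closed currents becomes a consequence. The scaling behind the lemma also underlies the local estimates in [K] and [DNS].

The energy, the smoothing by $U(3)$, the averages in (c) and the idea of Lemma 3 come from [FS]. Lemmas 2 and 4 are known; see [FS, Proposition 4.10 and Lemma 2.19] and [DS, Proposition 2.6], and compare [FWW]. All of these are proved here, and Sections 2–4 use only textbook facts.

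Section 5 is not needed for the Theorem. It extends the proof to Kähler surfaces, and it proves the other result stated in the introduction of [FS].

## 2. Definitions

Let $\omega$ be the Fubini–Study form, with $\int\omega^2=1$. Let $\lambda$ be Lebesgue measure on the unit disc $\mathbb D$. The letter $C$ denotes constants that may change from one occurrence to the next.

A real $(1,1)$-current $R$ is *harmonic* if $\partial\bar\partial R=0$. For a positive $(1,1)$-current $T$, put
$$m_T=T\wedge\omega,\qquad \Theta_T(r)=r^{-2}\sup_{x\in\mathbb P^2}m_T(B(x,r)).$$
The *mass* of $T$ is the total mass of its trace measure $m_T$.

### Laminations

A *flow box* is a relatively open set $U\subset X$ which, in holomorphic coordinates $(z,w)$ near $\overline U$, is a disjoint union of *plaques*
$$V_a=\{w=f_a(z),\ z\in\mathbb D\},\qquad a\in A.$$
Here $A\subset\mathbb C$ is bounded and locally compact. The $f_a$ are holomorphic and uniformly bounded on $2\mathbb D$, depend continuously on $a$, and satisfy $f_a(0)=a$. We identify $U$ with $\mathbb D\times A$.

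A *lamination* is a covering by flow boxes whose plaques fit together into leaves. It is *Lipschitz* if in each box
$$K^{-1}|a-b|\le |f_a(z)-f_b(z)|\le K|a-b|\qquad(|z|<2).\tag{1}$$
A $C^1$ lamination satisfies (1) in small boxes. Indeed, its charts are locally bi-Lipschitz, and the distance from a point to a graph of bounded slope is comparable to the vertical distance.

By (1) and Cauchy's estimates, the tangent line $\ell(x)$ to the leaf is a Lipschitz function of $x\in X$. We fix finitely many boxes with compact *cores* $\{|z|\le\frac12\}\times A'$ whose interiors cover $X$.

A positive current $T$ supported on $X$ is *directed* if $T\wedge\gamma=0$ for all continuous $(1,0)$-forms $\gamma$ vanishing on $\ell$. For a $(1,1)$-form $\theta$, let $\theta^\ell$ be the function $\theta|_\ell/\omega|_\ell$ on $X$. Then $T$ is directed exactly when
$$\int T\wedge\theta=\int_X\theta^\ell\,dm_T\quad\text{for all smooth }\theta.\tag{2}$$

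A positive harmonic current $T$ supported on $X$ is *laminated* if in each box
$$T=\int_A h_a\,[V_a]\,d\mu(a),\tag{3}$$
where $\mu$ is a positive measure and the $h_a$ are positive harmonic functions on $\mathbb D$. From now on, "laminated" includes "positive and harmonic". Laminated currents are directed.

We normalize $\int h_a\,d\lambda=1$. Then $\mu$ is finite. By the mean value property, $h_a$ and its gradient are bounded on compact subsets of $\mathbb D$, uniformly in $a$.

### Smoothing

Let $\rho_\varepsilon\le C\varepsilon^{-9}$ be a smooth probability density on the 9-dimensional group $U(3)$, supported in $\{\|g-I\|\le\varepsilon\}$. For a current $R$, set
$$R_\varepsilon=\int g_*R\ \rho_\varepsilon(g)\,dg.$$
This form is smooth because the action is transitive, and $R_\varepsilon\to R$ as $\varepsilon\to0$. Smoothing commutes with $\partial$ and $\bar\partial$, and preserves positivity and mass.

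For each $y\in\mathbb P^2$, the map $g\mapsto gy$ is a submersion with 5-dimensional fibres. It therefore sends $\rho_\varepsilon\,dg$ to a measure on $B(y,C\varepsilon)$ of density at most $C\varepsilon^{-4}$. By homogeneity, $C$ does not depend on $y$. Integrating in $y$ against $m_T$ gives, for every positive $T$,
$$T_\varepsilon\wedge\omega=(m_T)_\varepsilon\le C\varepsilon^{-2}\,\Theta_T(C\varepsilon)\,\omega^2.\tag{4}$$

### Energy

Let $R$ be harmonic and put $c_R=\int R\wedge\omega$. Since $H^{2,1}(\mathbb P^2)=H^{2,0}(\mathbb P^2)=0$, there is a unique $(2,0)$-current $\sigma_R$ with $\bar\partial\sigma_R=-\partial R$. In particular, $R$ is closed if and only if $\sigma_R=0$.

The current $R+\sigma_R+\bar\sigma_R$ is closed, hence cohomologous to $c_R\,\omega$. Taking cup products, we get for harmonic $T$ and $T'$
$$\int T_\varepsilon\wedge T'=c_Tc_{T'}-2\operatorname{Re}\int(\sigma_T)_\varepsilon\wedge\bar\sigma_{T'}.$$
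Write $\|\sigma\|^2=\int\sigma\wedge\bar\sigma$ for the squared $L^2$ norm. If $T\ge0$, the choice $T'=T_\varepsilon$ gives $2\|(\sigma_T)_\varepsilon\|^2\le c_T^2$. Hence
$$\sigma_T\in L^2,\qquad \sqrt2\,\|\sigma_T\|\le c_T.\tag{5}$$
Letting $\varepsilon\to0$, we obtain for positive harmonic $T$ and $T'$
$$Q(T,T'):=c_Tc_{T'}-2\operatorname{Re}\int\sigma_T\wedge\bar\sigma_{T'}=\lim_{\varepsilon\to0}\int T_\varepsilon\wedge T'.\tag{6}$$
We extend $Q$ bilinearly to differences of such currents.

By definition, $\int T\wedge T'$ means $Q(T,T')$, the *energy* of $T$ is $\|\sigma_T\|^2$, and the *class* of $T$ is the pair $(c_T,\sigma_T)$. These are the definitions of [FS]: if $T=c\,\omega+\partial S+\bar\partial\bar S$, then $c_T=c$ and $\sigma_T=\partial\bar S$.

## 3. Vanishing and uniqueness

**Lemma 1.** *If $T$ is directed and $\varepsilon$ is small, then $0\le (T_\varepsilon)^\ell\le C\,\Theta_T(C\varepsilon)$ on $X$.*

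*Proof.* Let $x$ lie in the core of a box. Let $p$ be the slope of $\ell(x)$, and put $\gamma=dw-p\,dz$.

Take $g$ with $\|g-I\|\le\varepsilon$. On $B(x,\varepsilon)$, the current $g_*T$ is directed by the lines $g_*\ell(y)$ with $y\in X\cap B(x,C\varepsilon)$. These lines have slope $p+O(\varepsilon)$, because $\ell$ is Lipschitz and $g$ is $O(\varepsilon)$-close to the identity in $C^1$. So $i\gamma\wedge\bar\gamma\le C\varepsilon^2\omega$ on each of them. By (2),
$$g_*T\wedge i\gamma\wedge\bar\gamma\le C\varepsilon^2\,g_*T\wedge\omega\quad\text{on }B(x,\varepsilon).$$
Average over $g$ and apply (4):
$$T_\varepsilon\wedge i\gamma\wedge\bar\gamma\le C\varepsilon^2\,T_\varepsilon\wedge\omega\le C\,\Theta_T(C\varepsilon)\,\omega^2\quad\text{on }B(x,\varepsilon).$$
At $x$ we have $\ker\gamma=\ell(x)$, so the left side equals $(T_\varepsilon)^\ell(x)\,\omega\wedge i\gamma\wedge\bar\gamma$. Since $\omega\wedge i\gamma\wedge\bar\gamma\ge C^{-1}\omega^2$, the lemma follows. ∎

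**Lemma 2.** *If $T$ is laminated and gives no mass to any compact leaf, then $\Theta_T(r)\to0$ as $r\to0$.*

*Proof.* We first show that the measures $\mu$ in (3) have no atoms. Put $u(z,a)=\mu(\{a\})h_a(z)$. This is the density, with respect to area, of the restriction of $m_T$ to the plaque $V_a$. So $u$ is a well-defined function on $X$, harmonic on each leaf.

For $s>0$, the set $\{u\ge s\}$ meets only finitely many plaques in each core, because $\mu$ is finite and $h_a\le C$ there. This set is therefore compact, and $u$ is continuous on it. So if $u\not\equiv0$, then $u$ attains a positive maximum. By the maximum principle, the set where it does so is a union of leaves. This set is compact and locally a finite union of plaques, so it consists of compact leaves. They have positive mass, a contradiction.

Now let $x=(z_0,a_0)$ lie in a core, and let $r$ be small. By (1), the set $X\cap B(x,r)$ lies in $\{|z-z_0|\le Cr,\ |a-a_0|\le Cr\}$. Hence
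$$m_T(B(x,r))\le Cr^2\,\mu\{|a-a_0|\le Cr\}.$$
As $\mu$ is finite and has no atoms, the last factor tends to zero uniformly in $a_0$. Finally, any ball of radius $r$ that meets $X$ lies in a ball of radius $2r$ centred on $X$. ∎

**Lemma 3.** *Let $T,T'$ be laminated, with $T-T'$ closed. Then the directed current $|T-T'|$ with trace measure $|m_T-m_{T'}|$ is closed and laminated.*

*Proof.* In a box, write $T-T'=\int k_a[V_a]\,d\tilde\mu(a)$, with $\tilde\mu=\mu+\mu'$ and $k_a$ real and harmonic. Test the equation $d(T-T')=0$ on forms $F\,d\bar z$, and integrate by parts on each plaque. This shows that the measure $\partial_zk_a\,d\lambda(z)\,d\tilde\mu(a)$ vanishes on $\mathbb D\times A$. So $k_a$ is constant for almost every $a$, and $|T-T'|=\int|k_a|\,[V_a]\,d\tilde\mu(a)$ is closed. ∎

**Proof of uniqueness and of (b).** Let $T,T'$ be laminated, and suppose that $T$ gives no mass to any compact leaf. By (6), (2) and Lemmas 1 and 2,
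$$Q(T,T')=\lim_{\varepsilon\to0}\int_X(T_\varepsilon)^\ell\,dm_{T'}=0.\tag{7}$$

*Suppose that there is no compact leaf.* Then (7) holds for all laminated $T,T'$. In particular $\int T\wedge T=0$, that is, $\sqrt2\,\|\sigma_T\|=c_T$. So no nonzero laminated current is closed.

If $T$ and $T'$ both have mass one, then
$$0=Q(T-T',T-T')=-2\|\sigma_{T-T'}\|^2.$$
Thus $T-T'$ is closed. By Lemma 3, $|T-T'|$ is closed and laminated, hence zero. So $T=T'$.

Next, let the class of $T$ be the sum of the classes $(c_1,\sigma_1)$ and $(c_2,\sigma_2)$ of two positive harmonic currents. By (5),
$$c_1+c_2=\sqrt2\,\|\sigma_1+\sigma_2\|\le\sqrt2\,\|\sigma_1\|+\sqrt2\,\|\sigma_2\|\le c_1+c_2.$$
Equality holds throughout, which in a Hilbert space forces $\sigma_j=c_j\sigma_T$. So the class of $T$ is extremal.

*Suppose that there is a compact leaf $\Gamma$.* It is the only one, because any two plane curves meet. The restriction of a laminated current $T$ to $\Gamma$ is $u[\Gamma]$, with $u$ harmonic on $\Gamma$ and hence constant. The remainder $T_0=T-u[\Gamma]$ is laminated and gives no mass to $\Gamma$. Since $[\Gamma]$ is closed, (7) gives
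$$0=Q(T_0,[\Gamma])=c_{T_0}\deg\Gamma.$$
So $T_0=0$, and $[\Gamma]/\deg\Gamma$ is the only laminated current of mass one. ∎

## 4. Existence and convergence of averages

**Lemma 4.** *Every directed harmonic current $T$ is laminated.*

*Proof.* In a box $U=\mathbb D\times A$, let $\nu$ be the finite measure $T\wedge\frac i2dz\wedge d\bar z$. It suffices to prove that
$$\int\chi(a)\,\Delta\varphi(z)\,d\nu=0\qquad\text{for all }\chi\in C_c(A),\ \varphi\in C_c^\infty(\mathbb D).\tag{8}$$
Indeed, disintegrate $\nu=\int\nu_a\,d\mu(a)$ and apply (8) to a countable dense set of functions $\varphi$. By Weyl's lemma, $\nu_a=h_a\lambda$ with $h_a$ harmonic, for almost every $a$. Together with (2), this gives (3).

Since $T$ is harmonic and directed,
$$\int\Delta_z\big[F(z,f_a(z))\big]\,d\nu=0\tag{9}$$
whenever $F$ is smooth near $U$ and $F|_U$ has compact support. We therefore approximate $\chi$ by smooth functions of $(z,w)$.

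Fix $\psi\in C_c^\infty(\mathbb C)$ with $\psi\ge0$ and $\psi=1$ on $\{|w|\le K\}$. Let $b$ range over a maximal $\delta$-separated subset of $A$, and put
$$\psi_b=\psi\Big(\frac{w-f_b(z)}{\delta}\Big),\qquad \chi_\delta=\frac{\sum_b\chi(b)\psi_b}{\sum_b\psi_b}.$$
By (1), the denominator is at least $1$ on each plaque $V_a$, and only the boundedly many $b$ with $|a-b|\le C\delta$ contribute there. For these $b$, the functions $(f_a-f_b)/\delta$ are uniformly bounded on $2\mathbb D$. By Cauchy's estimates, the $\psi_b|_{V_a}$ are then uniformly bounded in $C^2(\mathbb D)$. Hence
$$\big\|\chi_\delta|_{V_a}-\chi(a)\big\|_{C^2(\mathbb D)}\le C\sup_{|a-b|\le C\delta}|\chi(b)-\chi(a)|,$$
which tends to zero uniformly in $a$. For small $\delta$, the function $\varphi\chi_\delta$ has compact support in $U$. Apply (9) to it and let $\delta\to0$ to obtain (8). ∎

**End of the proof of the Theorem.** Let $\phi:\mathbb D\to L$ be a universal covering. Put $\tau_r=\phi_*(\log^+(r/|\zeta|))$, and let $N(r)$ be its mass.

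Each point $\phi(\zeta)$ is the centre of a holomorphic disc $j:\mathbb D\to L$ with $|j'(0)|\ge C^{-1}$, namely a piece of a plaque. Lift $j$ through $\phi$ to a self-map of $\mathbb D$ sending $0$ to $\zeta$. The Schwarz–Pick lemma gives $|\phi'(\zeta)|\ge C^{-1}(1-|\zeta|^2)^{-1}$. Therefore
$$N(r)\ge C^{-1}\int_{\mathbb D}\frac{\log^+(r/|\zeta|)}{(1-|\zeta|^2)^2}\,d\lambda\longrightarrow\infty\qquad(r\to1),$$
uniformly in $L$ and $\phi$. On the other hand, Jensen's formula gives
$$\Big|\int\tau_r\wedge i\partial\bar\partial F\Big|\le2\pi\sup|F|$$
for every smooth function $F$.

By (2), the directed currents of mass one form a compact set. The two estimates show that every cluster value of $\tau_r/N(r)$ as $r\to1$ is harmonic, even if $\phi$ varies with $r$. By Lemma 4, it is laminated. The same holds as $r\to\infty$ for a leaf covered by $\mathbb C$, where $N(r)\to\infty$ is immediate. A leaf covered by $\mathbb P^1$ is compact and itself defines a laminated current.

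This proves existence in all cases. By Section 3, every cluster value equals $T$, which proves (c).

By Lemma 4, $T$ is also the only directed harmonic current of mass one. A positive harmonic current dominated by $T$ is directed, hence proportional to $T$. This completes (a). ∎

## 5. Two complements

### 5.1. Kähler surfaces

Homogeneity was used only for smoothing. Using the heat kernel instead gives a short proof of the uniqueness theorem for laminations in [DNS, Theorem 1.1].

**Proposition 5.** *A Lipschitz lamination in a compact Kähler surface with no nonzero directed closed current has a unique directed harmonic current of mass one.*

*Proof.* Lemmas 2–4 and the existence proof apply unchanged. Put $R_t=e^{-t\Box}R$, where $\Box$ is the Hodge Laplacian. This operator is real, self-adjoint and preserves bidegree. It commutes with $\partial$, $\bar\partial$ and the Hodge star.

By [BGV, Theorems 2.26 and 2.30], its kernel at points $x,y$ at distance $s$ is
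$$(4\pi t)^{-2}e^{-s^2/4t}\big(P_{xy}+O(s^2+t)\big)+O(t)$$
in a fixed neighbourhood of the diagonal, and $O(t)$ elsewhere. Here $P_{xy}$ is parallel transport from $y$ to $x$.

Let $T$ be laminated. It is the measure $m_T$ times a field of forms $i\gamma_y\wedge\bar\gamma_y$, where $\gamma_y$ has constant norm and kernel $\ell(y)$. Since $\ell$ is Lipschitz, $P_{xy}\gamma_y=O(s)$ on $\ell(x)$. Summing over the shells $(n-1)\sqrt t\le s<n\sqrt t$, we get
$$|(T_t)^\ell(x)|\le Ct+Ct^{-2}\!\int(s^2+t)e^{-s^2/4t}\,dm_T(y)\le Ct+C\sum_{n\ge1}n^4e^{-(n-1)^2/4}\,\Theta_T(n\sqrt t).$$
There is no compact leaf, so by Lemma 2 the function $\Theta_T$ is bounded and tends to $0$ at $0$. Thus $(T_t)^\ell\to0$ uniformly.

Let $D$ be the difference of two laminated currents of mass one. It follows that $\int D_t\wedge D_t=\int D_{2t}\wedge D\to0$.

By the $\partial\bar\partial$-lemma, $\partial D_t=-\bar\partial\sigma_t$ for some smooth $\partial$-exact $(2,0)$-form $\sigma_t$. The class of the closed form $D_t+\sigma_t+\bar\sigma_t$ is real, of type $(1,1)$, and orthogonal to $\omega$. By the Hodge index theorem its square is at most zero, so
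$$2\|\sigma_t\|^2\le-\int D_t\wedge D_t\longrightarrow0.$$
Hence $D$ is closed, and Lemma 3 gives $D=0$. ∎

### 5.2. Laminations with singularities

For completeness we prove [FS, Theorem 1.1], whose precise hypotheses are given in [FS, Theorem 2.22]. Here the argument follows the ideas of [BS] and [FS].

**Proposition 6.** *Let $X\subset\mathbb P^2$ be nonempty and compact. Let $E\subset X$ be closed, locally complete pluripolar, and of zero 2-dimensional Hausdorff measure. Suppose that $X\setminus E$ is dense in $X$ and carries a lamination, not necessarily Lipschitz. Let $\mathcal C$ be the set of positive harmonic currents of mass one that are supported on $X$ and laminated outside $E$. Then $\mathcal C$ contains a closed current, or it contains exactly one current of least energy.*

*Proof.* Let $\mathcal K$ be the compact convex set of positive currents of mass one that are supported on $X$ and directed outside $E$. Consider finite sums $F$ of real smooth functions on $\mathbb P^2$ and real functions $\chi(a)\varphi(z)$ as in (8). Each $F$ defines a continuous affine function $\Lambda_F(T)=\int T\wedge i\partial\bar\partial F$ on $\mathcal K$, where terms of the second kind are differentiated along the leaves.

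The first paragraph of the proof of Lemma 4 does not use (1). It shows that $\mathcal C$ is the common zero set of the $\Lambda_F$. So $\mathcal C$ is compact and convex.

Suppose that $\mathcal C$ is empty. Then finitely many $\Lambda_F$ have no common zero, so by separation of convex sets some $\Lambda_F$ is positive on $\mathcal K$. Testing on currents supported at one point shows that $F$ is strictly subharmonic on leaves and strictly plurisubharmonic near $E$. So $F|_X$ attains its maximum at a point $p\in E$.

Take a small closed ball $\overline B$ centred at $p$, and a plurisubharmonic function $v$ near $\overline B$ whose $-\infty$ set is $E$ there. For $0<\eta\ll\delta\ll1$, the function $F-\delta|x-p|^2+\eta v$ is strictly plurisubharmonic on $B$. Since $X\setminus E$ accumulates at $p$, its maximum on $X\cap\overline B$ is attained in $B\setminus E$. This contradicts the maximum principle on a plaque. Hence $\mathcal C\ne\emptyset$.

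By (5) and the uniqueness of $\sigma_T$, the affine map $T\mapsto\sigma_T$ is continuous from $\mathcal C$ to $L^2$ with its weak topology. Its image is convex and weakly compact, so it has a unique element of least norm. Thus minimizers of the energy exist, and the difference $D$ of two minimizers is closed.

Lemma 3 does not use (1), so $|D|$ is closed outside $E$. By the Skoda–El Mir theorem [De, III.2.3], a closed positive current of finite mass stays closed when extended by zero across a closed, locally complete pluripolar set. So if $\mathcal C$ contains no closed current, then $D$ is supported on $E$. By Federer's support theorem [Fe, 4.1.20], a closed 2-dimensional current of order zero vanishes if its support has zero 2-dimensional Hausdorff measure. Hence $D=0$. ∎
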